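# The Cooper–Hogancamp projectors by Gram–Schmidt

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cooper and Hogancamp lifted the decomposition of the identity of the Temperley–Lieb algebra into primitive idempotents to Bar-Natan's cobordism category. We give a short proof of their theorem, over $\mathbb Z[\alpha]$, including the dominance order and the Euler characteristics. Each projector is a product of two complexes, obtained by resolving the identity against two one-sided ideals of diagrams. No categorified projector is assumed to exist.

## 1. Statement and earlier work

### Notation

An *$(m,n)$-diagram* is a crossingless matching of $m$ bottom and $n$ top points, without circles. Let $\mathrm{Cob}(m,n)$ be Bar-Natan's graded additive category of dotted cobordisms [BN] over $\Bbbk=\mathbb Z[\alpha]$, with the conventions of [CH]. Let $\mathrm{Kom}(m,n)$ be its category of bounded-below cochain complexes, with differentials of internal degree zero.

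We write $XY$ for $X$ stacked on top of $Y$, and $X\sqcup 1_r$ for $X$ with $r$ strands added on the right. Reflection in a horizontal line, with all gradings and arrows kept, is $X\mapsto\bar X$. Thus $\overline{XY}\cong\bar Y\bar X$. The complex of maps of all homological and internal degrees is $\mathrm{HOM}(X,Y)$.

A *convolution* of complexes $X_i$, indexed by a poset, is a complex $\bigoplus X_i$ whose differential consists of the differentials of the $X_i$ and of components $X_i\to X_j$ with $i<j$. In other words, it is the total complex of a one-sided twisted complex. The poset is either finite or a set of integers bounded below. In the latter case the lowest degree of $X_i$ must tend to infinity. A two-term convolution is written $(X_0\to X_1)$.

A complex is *convergent* if, for every $s$, it has only finitely many summands $q^ta$ with $a$ a diagram and $t\le s$. It then has an Euler characteristic $\chi$, which is a $\mathbb Z((q))$-linear combination of diagrams.

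Let $L_n$ be the set of *paths* $\epsilon=(\epsilon_1,\dots,\epsilon_n)$, where $\epsilon_0=0$, $\epsilon_i\ge0$ and $\epsilon_i-\epsilon_{i-1}=\pm1$. These are the partial sums of the admissible sequences of [CH]. The *dominance order* is given by $\epsilon\le\nu$ if $\epsilon_i\le\nu_i$ for all $i$. Write $\epsilon|i=(\epsilon_1,\dots,\epsilon_i)$.

Let $J_k$ be the categorified Jones–Wenzl projector of [CK], which we construct anew in §4. Put $T_\emptyset=1_0$. For $\epsilon\in L_n$ with $\epsilon_n=k$, put
$$
T_\epsilon=(T_{\epsilon|n-1}\sqcup1_1)\,c\,J_k\in\mathrm{Kom}(k,n),\qquad Q_\epsilon=T_\epsilon\bar T_\epsilon. \tag{1}
$$
Here $c=1_k$ if the last step of $\epsilon$ goes up, and $c=1_k\sqcup\cup$ if it goes down.

The same recursion with ordinary Jones–Wenzl projectors defines Temperley–Lieb elements $t_\epsilon$. The primitive idempotent $p_\epsilon\in\mathrm{TL}_n$ is the unique nonzero idempotent proportional to $t_\epsilon\bar t_\epsilon$. Its coefficients are expanded as Laurent series in $q$.

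**Theorem** (Cooper–Hogancamp). *There are convergent complexes $P_\epsilon\in\mathrm{Kom}(n,n)$, for $\epsilon\in L_n$, with the following properties.*

* **(A)** *$P_\epsilon P_\epsilon\simeq P_\epsilon$, and $P_\epsilon P_\nu\simeq0$ for $\epsilon\ne\nu$.*
* **(B)** *$\mathrm{HOM}(P_\epsilon,P_\nu)$ is contractible unless $\epsilon\le\nu$.*
* **(C)** *$1_n$ is homotopy equivalent to a convolution $R_n$ of the $P_\epsilon$, indexed by $L_n$ with the dominance order.*
* **(D)** *$\chi(P_\epsilon)=p_\epsilon$, and $P_\epsilon$ can be taken to be a convolution of shifted copies of $Q_\epsilon$.*

### Earlier proofs

The original proof [CH] starts from the Cooper–Krushkal projectors and their recursive description. It adds one strand at a time, solves an infinite sequence of obstruction problems at each step, and then "combs" the differential.

Beliakova, Hogancamp, Putyra and Wehrli [BHPW, §6] give another treatment. They build the central idempotents from the Cooper–Krushkal recursion and combing, and view the primitive idempotents as products of central ones.

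The shortest construction I know is Hogancamp's [H2], which builds on the general theory of [H1]. The bar complex of a counital object $C\to1$ gives complementary idempotents $\mathbf P_C$ and $\mathbf A_C$. The idempotents of [CH] are recovered as relative idempotents $\mathbf P_{C_2}\star\mathbf A_{C_1}$. These bar complexes need not be convergent as they stand. For $n=2$ and $C=qe_1$, every power of $C$ contains the summand $qe_1$. The normalized complexes of [H2] require a further construction in the Karoubi envelope.

For Soergel bimodules, Elias and Hogancamp [EH] obtain analogous idempotents by diagonalizing full twists.

### What is new

The theorem is not new; the contribution is the proof. Every diagram has a path, and the diagrams whose paths lie in a downward closed set $I\subseteq L_n$ form a right ideal. Resolving the identity against this ideal gives a triangle $Z_I\to1_n\to W_I$. Here $W_I$ acts as the orthogonal projection onto the ideal and $Z_I$ as the complementary projection. As in the Gram–Schmidt process, we set
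$$
\boxed{\,P_\epsilon=Z_{<\epsilon}\,W_{\le\epsilon}\,}. \tag{2}
$$

The two-factor shape of (2) is that of [H2]. The simplification is that two short lemmas yield the whole theorem.

* **Lemma 2** builds $Z_I$ by choosing generators of kernels. Choosing a $\mathbb Z$-basis in the lowest degree makes it convergent. The projector $J_k$ is a special case.
* **Lemma 4** shows that orthogonalizing the cup diagram of $\epsilon$ gives $T_\epsilon$, whichever refinement of the dominance order is used. This supplies both the dominance order and part (D).

The proof uses no Cooper–Krushkal recursion, no central idempotents, and no counital objects, bar complexes or normalization. It treats each $n$ directly and assumes no result of [CH], [CK], [H1] or [H2].

Some ideas are borrowed. Resolutions were used to categorify the two extreme projectors in [FSS] and [R]. The idea of Lemma 3(ii) is from [CH, §5], and the last paragraph of the proof of Proposition 5 is a form of their combing.

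## 2. Standard preliminaries

We use three elementary properties of Bar-Natan's category (see [BN], [Kh]).

**Delooping.** A circle is isomorphic to $q\emptyset\oplus q^{-1}\emptyset$. So we may regard every object as a finite sum of shifted diagrams $q^sa$.

**Positivity.** For $(m,n)$-diagrams $a,b$, the $\Bbbk$-module $\mathrm{HOM}(a,b)=\bigoplus_s\mathrm{Hom}(a,q^sb)$ is free of finite rank. It vanishes in degrees $s\le0$, except that $\mathrm{Hom}(a,a)=\mathbb Z\cdot\mathrm{id}$.

Indeed, gluing $a$ to $b$ gives $r\le(m+n)/2$ circles, with equality only if $a=b$. A basis is obtained by filling the circles with discs carrying at most one dot each. Such a surface has degree $(m+n)/2-r+2\,\#\text{dots}$, and $\alpha$ has degree $4$.

**Adjunction.** For a diagram $b$ we have $\mathrm{HOM}(\bar bX,Y)\cong\mathrm{HOM}(X,bY)$ up to a $q$-shift, naturally in $X$ and $Y$. On diagrams, both sides consist of the surfaces with the same boundary.

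Products of convergent complexes are convergent, because stacking creates a bounded number of circles, and $\chi$ is multiplicative.

The Euler characteristic is also homotopy invariant. By positivity, keeping only the matrix entries between copies of one fixed $q^sa$ is an additive functor to free abelian groups. It sends a convergent complex $X$ to a finite complex whose Euler characteristic is the coefficient of $q^sa$ in $\chi(X)$.

We also need the usual perturbation lemma.

**Lemma 1.**

(a) *A convolution of contractible complexes is contractible. The same holds for complexes of graded $\Bbbk$-modules, with $\prod$ in place of $\bigoplus$ and no condition on degrees.*

(b) *Suppose the index set is totally ordered and $X_i\simeq Y_i$, with both families satisfying the degree condition. Then any convolution of the $X_i$ is homotopy equivalent to a convolution of the $Y_i$.*

*Proof.* (a) Let $h$ be the diagonal map formed by the contractions. Then $dh+hd=1+N$, where $N$ strictly raises the index. This null-homotopic chain map has inverse $\sum_r(-N)^r$, a sum that is finite in each component.

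(b) Fix equivalences $f_i:X_i\to Y_i$. A triangular chain map with diagonal $(f_i)$ is an equivalence, by (a) applied to its cone. We build one by induction. Suppose $f:X_{<i}\to Y_{<i}$ has been built and $X_{\le i}=(X_{<i}\xrightarrow{\delta}X_i)$. Choose a closed $\delta'$ with $\delta'f\simeq f_i\delta$, and put $Y_{\le i}=(Y_{<i}\xrightarrow{\delta'}Y_i)$. The homotopy is the off-diagonal entry that makes $f\oplus f_i$ a chain map. ∎

Filtering by the homological degree of $Y$ exhibits $XY$, $YX$ and $\mathrm{HOM}(X,Y)$ as convolutions, the last with products. So by (a), **to prove one of these contractible, it suffices to do so with $Y$ replaced by each diagram occurring in $Y$.**

## 3. Projecting onto an ideal

Let $a$ be a diagram with $n$ top points. Let $\pi_i(a)$ count those of the first $i$ top points that are not joined to another of the first $i$ top points. Then $\pi(a)\in L_n$, and $\pi_n(a)$ is the number of through strands. Arcs with both ends on the top of $a$ persist in $ab$, so
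$$
\pi(ab)\le\pi(a). \tag{3}
$$
Pulling out the arcs that join two of the first $i$ top points gives a factorization
$$
a=(u\sqcup1_{n-i})\,a',\qquad u\text{ a }(\pi_i(a),i)\text{-diagram}. \tag{4}
$$
For $i=n$, the diagram $u$ depends only on $\epsilon=\pi(a)$: each down step is joined to the nearest earlier unmatched up step. We call this *cup diagram* $a_\epsilon$.

Let $I\subseteq L_n$ be a *downset*, that is, a downward closed subset. Define two classes of complexes with $n$ top points and any number of bottom points.

* $X\in\mathcal S_I$ (*supported on $I$*) if $X$ is homotopy equivalent to a complex all of whose diagrams have paths in $I$.
* $X\in\mathcal O_I$ (*orthogonal to $I$*) if $\bar bX\simeq0$ for every diagram $b$ with $\pi(b)\in I$.

Both classes are closed under homotopy equivalence, shifts, cones and right multiplication by any complex. For $\mathcal S_I$ the last property is (3). Moreover,
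$$
X\in\mathcal O_I,\ \ Y\in\mathcal S_I\quad\Longrightarrow\quad\bar YX\simeq0\ \text{ and }\ \mathrm{HOM}(X,Y)\simeq0, \tag{5}
$$
the latter whenever the boundaries agree. It suffices to check this when $Y$ is a diagram $b$ with path in $I$, and then $\mathrm{HOM}(X,b)\cong\mathrm{HOM}(\bar bX,1)\simeq0$. Taking $Y=X$ shows that a complex lying in both classes is contractible.

**Lemma 2.** *There is a convergent complex $Z_I=(1_n\to Z^1\to Z^2\to\cdots)$ in $\mathcal O_I$, with $1_n$ in degree $0$, such that every diagram in $Z^j$ for $j\ge1$ has path in $I$.*

*Proof.* Let $S$ be the finite set of $(n,n)$-diagrams with path in $I$. Start with $Z^{-1}=0$ and $Z^0=1_n$. Suppose the complex has been built up to $d:Z^{j-1}\to Z^j$. For $b\in S$ put
$$
K^j_b=\{f\in\mathrm{HOM}(Z^j,b):fd=0\}.
$$
Assume inductively that each $K_b^j$ vanishes in degrees below $j$. For $j=0$ this is positivity.

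Choose a $\mathbb Z$-basis of the degree $j$ part of $K^j_b$. Since $\Bbbk$ is Noetherian, we can add finitely many homogeneous elements of higher degree to get a generating set of $K_b^j$. Give $Z^{j+1}$ one summand $q^sb$ for each chosen generator $f:Z^j\to q^sb$, for all $b\in S$. Let these $f$ be the components of $d:Z^j\to Z^{j+1}$. Then $d^2=0$, and every element of $K^j_b$ factors through $d$.

All shifts in $Z^{j+1}$ are at least $j$. Let $g:Z^{j+1}\to q^sb$ satisfy $gd=0$. If $s<j$, then $g=0$ by positivity. If $s=j$, then $g$ is an integer combination of the projections onto the summands $q^jb$. In that case $gd$ is the same combination of our basis elements, so again $g=0$. This completes the induction, and the bound on shifts shows that $Z_I$ is convergent.

By construction, $\mathrm{HOM}(Z_I,b)$ is acyclic for $b\in S$. Now let $b$ be any diagram with path in $I$, and put $V=\bar bZ_I$. For every object $c$, the complex $\mathrm{HOM}(V,c)\cong\mathrm{HOM}(Z_I,bc)$ is acyclic by (3).

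We contract $V$ degree by degree, starting from $h=0$ in degrees $\le 0$. If $dh+hd=1$ on $V^{j-1}$, then $f=1-dh:V^j\to V^j$ satisfies $fd=0$. Acyclicity for $c=V^j$ gives $h:V^{j+1}\to V^j$ with $hd=f$. Hence $V\simeq0$, and $Z_I\in\mathcal O_I$. ∎

Let $W_I=(Z^1\to Z^2\to\cdots)$, with $Z^1$ in degree $0$. Every $X$ lies in an exact triangle
$$
Z_IX\to X\to W_IX,\qquad Z_IX\in\mathcal O_I,\quad W_IX\in\mathcal S_I. \tag{6}
$$
If $X\in\mathcal S_I$, the first term lies in both classes and so is contractible. If $X\in\mathcal O_I$, the same is true of the last term. Therefore
$$
\begin{aligned}
X\in\mathcal S_I&\iff Z_IX\simeq0\iff W_IX\simeq X,\\
X\in\mathcal O_I&\iff W_IX\simeq0\iff Z_IX\simeq X.
\end{aligned}\tag{7}
$$
By (7) and Lemma 1(a), both classes are closed under convolutions.

## 4. Orthogonalizing a cup diagram

Define $J_k=Z_I$ for $I=L_k\setminus\{(1,2,\dots,k)\}$. It has $1_k$ in degree $0$, and all its other diagrams have fewer than $k$ through strands. By (5) and (7), it annihilates, on either side, every complex whose diagrams have fewer than $k$ through strands.

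These are the defining properties of the Cooper–Krushkal projector. They determine it up to homotopy, since two such complexes satisfy $J\simeq JJ'\simeq J'$. They also show that $\chi(J_k)$ is the Jones–Wenzl projector. So (1) defines convergent complexes $T_\epsilon$ in nonnegative degrees, with $\chi(T_\epsilon)=t_\epsilon$.

Write $<\epsilon$, $\le\epsilon$ and $\not\ge\epsilon$ for the corresponding downsets. Say that $X$ has **type $\epsilon$** if
$$
X\in\mathcal S_{\le\epsilon}\cap\mathcal O_{\not\ge\epsilon}.
$$
Equivalently, $X\in\mathcal S_I$ for every downset $I$ containing $\epsilon$, and $X\in\mathcal O_I$ for every other downset. Having type $\epsilon$ is preserved by homotopy equivalence, shifts, convolutions and right multiplication.

**Lemma 3.**

(i) *$T_\epsilon$ has $a_\epsilon$ in degree $0$, and its diagrams in positive degrees have paths $<\epsilon$.*

(ii) *$T_\epsilon$ has type $\epsilon$.*

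*Proof.* (i) We follow the recursion (1). The degree $0$ term is $(a_{\epsilon|n-1}\sqcup1_1)c=a_\epsilon$. Any diagram of $T_\epsilon$ comes from a product $(x\sqcup1_1)cy$, with $x$ in $T_{\epsilon|n-1}$ and $y$ in $J_{\epsilon_n}$. Its path satisfies $\pi_i\le\pi_i(x)\le\epsilon_i$ for $i<n$. Also $\pi_n$ is at most the number of through strands of $y$, which is at most $\epsilon_n$. If $x$ or $y$ lies in positive degree, one of these inequalities is strict.

(ii) By (i), $T_\epsilon\in\mathcal S_{\le\epsilon}$. Suppose $\pi(b)\not\ge\epsilon$, say $\pi_i(b)<\epsilon_i$. Write $b=(u\sqcup1_{n-i})b'$ as in (4). By (1), we have $T_\epsilon\cong(T_{\epsilon|i}\sqcup1_{n-i})Y$ and $T_{\epsilon|i}=Y'J_{\epsilon_i}$ for some complexes $Y,Y'$. Hence
$$
\bar b\,T_\epsilon\cong\overline{b'}\,\big((\bar uY'J_{\epsilon_i})\sqcup1_{n-i}\big)\,Y.
$$
The complex $\bar uY'$ has only $\pi_i(b)<\epsilon_i$ top points, so $J_{\epsilon_i}$ annihilates it. ∎

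**Lemma 4.** *Let $I$ and $I\cup\{\epsilon\}$ be downsets, with $\epsilon\notin I$. Then $Z_Ia_\epsilon\simeq T_\epsilon$. Moreover, $Z_IX$ has type $\epsilon$ for every $X\in\mathcal S_{I\cup\{\epsilon\}}$.*

*Proof.* By Lemma 3, the positive-degree part of $T_\epsilon$ lies in $\mathcal S_I$, while $T_\epsilon\in\mathcal O_I$. So (7) gives
$$
Z_Ia_\epsilon\simeq Z_IT_\epsilon\simeq T_\epsilon.
$$
Since type is preserved by convolutions, it suffices to prove the second claim when $X$ is a diagram $a$ with path in $I\cup\{\epsilon\}$. If $\pi(a)\in I$, then $Z_Ia\simeq0$. Otherwise $a=a_\epsilon a'$, and $Z_Ia\simeq T_\epsilon a'$ has type $\epsilon$. ∎

## 5. Proof of the theorem

Define $P_\epsilon=Z_{<\epsilon}W_{\le\epsilon}$. It is convergent by Lemma 2 and has type $\epsilon$ by Lemma 4.

### Parts (A) and (B)

Let $X$ have type $\nu$. By (7), $W_{\le\epsilon}$ fixes $X$ if $\nu\le\epsilon$ and annihilates it otherwise. Likewise, $Z_{<\epsilon}$ annihilates $X$ if $\nu<\epsilon$ and fixes it otherwise. Thus
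$$
P_\epsilon X\simeq\begin{cases}X&\text{if }\nu=\epsilon,\\0&\text{if }\nu\ne\epsilon.\end{cases} \tag{8}
$$
Taking $X=P_\nu$ proves (A).

If $\epsilon\not\le\nu$, then $P_\epsilon\in\mathcal O_{\le\nu}$ and $P_\nu\in\mathcal S_{\le\nu}$. So (5) proves (B), and also gives
$$
\bar P_\nu P_\epsilon\simeq0\qquad(\epsilon\not\le\nu). \tag{9}
$$

### Part (C)

Take $I=L_n$ and $X=1_n$ in the following statement.

**Proposition 5.** *Let $I$ be a downset and $X\in\mathcal S_I$. Choose any complexes $X_\nu\simeq P_\nu X$ for $\nu\in I$. Then $X$ is homotopy equivalent to a convolution of the $X_\nu$ in the dominance order.*

*Proof.* Each $X_\nu$ has type $\nu$. We induct on $|I|$, the empty case being trivial. Let $\epsilon$ be maximal in $I$, put $I'=I\setminus\{\epsilon\}$, and consider the triangle
$$
Z_{I'}X\to X\to X',\qquad X'=W_{I'}X\in\mathcal S_{I'}.
$$
Its first term has type $\epsilon$, by Lemma 4. So (8) gives $P_\nu X'\simeq P_\nu X$ for $\nu\in I'$. By induction, $X'$ is equivalent to a convolution $R'$ of the $X_\nu$ with $\nu\in I'$.

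Now (8) gives $P_\epsilon X'\simeq0$, and hence $X_\epsilon\simeq P_\epsilon Z_{I'}X\simeq Z_{I'}X$. The triangle therefore says that
$$
X\simeq(R'\xrightarrow{\ \delta\ }X_\epsilon)
$$
for a closed map $\delta$ of degree one, which we may change by a homotopy.

The terms $X_\nu$ with $\nu\not\le\epsilon$ form a subcomplex $U\subseteq R'$, and $U\in\mathcal O_{\le\epsilon}$. By (5), $\delta|_U=[d,h]$ for some $h:U\to X_\epsilon$. Extend $h$ by zero on the other terms of $R'$, and replace $\delta$ by $\delta-[d,h]$. The new map vanishes on $U$, so it has components $X_\nu\to X_\epsilon$ only for $\nu<\epsilon$. ∎

### Part (D)

By (9) and its reflection, $\bar P_\epsilon P_\nu\simeq0$ whenever $\nu\ne\epsilon$. So (C) gives $\bar P_\epsilon\simeq\bar P_\epsilon R_n\simeq\bar P_\epsilon P_\epsilon$. The last complex is isomorphic to its own reflection, so $\bar P_\epsilon\simeq P_\epsilon$. By (A),
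$$
P_\epsilon\simeq P_\epsilon\bar P_\epsilon\cong ZM\bar Z,\qquad\text{where } Z=Z_{<\epsilon},\quad M=W_{\le\epsilon}\overline{W_{\le\epsilon}}.
$$

By (3), every diagram $a$ of $M$ has $\pi(a)\le\epsilon$ and $\pi(\bar a)\le\epsilon$. If either inequality is strict, then $Za\bar Z\simeq0$ by (7). Otherwise $a=a_\epsilon\bar a_\epsilon$, and Lemma 4 gives
$$
Za\bar Z\simeq T_\epsilon\bar T_\epsilon=Q_\epsilon.
$$

Filter $ZM\bar Z$ by the degree in $M$ and apply Lemma 1(b). This makes $P_\epsilon$ equivalent to a convolution with one shifted copy of $Q_\epsilon$ for each shifted copy of $a_\epsilon\bar a_\epsilon$ in $M$. The convolution is convergent because $M$ and $Q_\epsilon$ are. Proposition 5 allows us to use it in place of $P_\epsilon$ in (C).

The same computation shows that $\chi(P_\epsilon)$ is a scalar multiple of $t_\epsilon\bar t_\epsilon$. It is idempotent by (A). By (8) we have $\chi(P_\epsilon)t_\epsilon=t_\epsilon$, and $t_\epsilon\neq0$ because $a_\epsilon$ has coefficient $1$ in it. So $\chi(P_\epsilon)$ is nonzero, and hence equals $p_\epsilon$.

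This completes the proof of the theorem. ∎

## 6. Consequences

The companion results of [CH] follow quickly.

**Uniqueness.** Everything built from $Q_\epsilon=T_\epsilon\bar T_\epsilon$ by shifts and convolutions (its *hull*, in the language of [CH]) has type $\epsilon$. So (B) holds for all complexes in the hulls of $Q_\epsilon$ and $Q_\nu$.

Suppose $1_n$ is equivalent to a convolution of complexes $P'_\nu$ of type $\nu$. Multiplying by $P_\epsilon$ and using (8) gives $P_\epsilon\simeq P'_\epsilon$. In particular, the complexes (2) are homotopy equivalent to those constructed in [CH].

**Branching.** Let $\epsilon^-<\epsilon^+$ be the extensions of $\epsilon\in L_n$ by one step, with $P_{\epsilon^-}=0$ if $\epsilon_n=0$. Then
$$
P_\epsilon\sqcup1_1\simeq(P_{\epsilon^-}\to P_{\epsilon^+}).
$$
To see this, let $\mu\in L_{n+1}$. If $\mu|n\ne\epsilon$, then $(P_\epsilon\sqcup1_1)Q_\mu\simeq0$ by (1) and (8). Hence $(P_\epsilon\sqcup1_1)P_\mu\simeq0$ by (D). Multiplying $1_{n+1}\simeq R_n\sqcup1_1$ on the right by $P_\mu$ then gives $(P_{\mu|n}\sqcup1_1)P_\mu\simeq P_\mu$. Finally, multiply $1_{n+1}\simeq R_{n+1}$ on the left by $P_\epsilon\sqcup1_1$ and apply Lemma 1(b).

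**Higher order projectors.** Fix $0\le k\le n$ with $k\equiv n \pmod 2$. Grouping the terms of $R_n$ by $\epsilon_n$ writes it as a convolution of three complexes $R_{<k}$, $P_{n,k}$ and $R_{>k}$.

Put $I(k)=\{\epsilon:\epsilon_n<k\}$. This downset corresponds to the diagrams with fewer than $k$ through strands. Then
$$
R_{<k}\in\mathcal S_{I(k)},\qquad P_{n,k}\in\mathcal S_{I(k+1)}\cap\mathcal O_{I(k)},\qquad R_{>k}\in\mathcal O_{I(k+1)}.
$$
Since $\bar P_\epsilon\simeq P_\epsilon$, the same holds for the reflections. After rotating a triangle, these are the axioms of [CH, §8] for the $k$th higher order projector.

For any three-term decomposition of $1_n$ with these properties, (7) shows that $Z_{I(k)}W_{I(k+1)}$ fixes the middle term and annihilates the other two. So the middle term is unique up to homotopy, and $P_{n,k}\simeq Z_{I(k)}W_{I(k+1)}$.
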